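\documentclass[10pt]{amsart}

\usepackage[colorlinks]{hyperref}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Stability in Tingley's problem]{Stability in Tingley's problem for Banach spaces and for spaces of trace class operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We prove that the radial extension of an $\eps$-surjective $\eps$-isometry between the unit spheres of two arbitrary Banach spaces is additive and isometric on the unit ball up to an error $C\eps$, where $C$ is an absolute constant. We deduce that every $\eps$-isometry of the unit sphere of the $n\times n$ trace class is within $C\eps\log n$ of a surjective complex linear or conjugate linear isometry. Both estimates are optimal up to the value of $C$.
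\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

In 1987, D. Tingley \cite{Ting} raised the question whether a surjective isometry $f:S(X)\to S(Y)$ between the unit spheres of two Banach spaces always extends to a real linear isometry. For a long time the answer was known only for particular classes. F.J. Fern\'andez-Polo, J.J. Garc\'es, A.M. Peralta and I. Villanueva \cite[Theorem 4.1]{FGPV} settled the case of the spaces $C_1(H)$ of trace class operators, where the extension is complex linear or conjugate linear. Later solutions cover preduals of von Neumann algebras \cite{Mori}, unital C$^*$-algebras \cite{MoriOzawa}, two dimensional spaces \cite{Banakh} and Schatten classes \cite{HuangZhu}. In September 2026 the problem was solved in full by OpenAI \cite{OAI}.\smallskip

All these results require that distances be preserved exactly. Let us call a mapping $f$ between subsets of Banach spaces an \emph{$\eps$-isometry} if $\big|\|f(x)-f(y)\|-\|x-y\|\big|\le\eps$ for all $x,y$, and \emph{$\eps$-surjective} if each point of its target is within $\eps$ of some value of $f$. For mappings between whole spaces, the Hyers--Ulam problem \cite{HyersUlam} has a satisfactory answer: a surjective $\eps$-isometry fixing zero is within $2\eps$ of a linear isometry (see \cite{Gevirtz,OmlSem}). Bounded domains behave differently. On the $n$-dimensional Euclidean ball the right bound is of order $\eps\log n$ (see \cite{Kalton,Vestfrid}). For quantum states with the trace metric, S. Looi \cite{Looi} recently showed that there is a modulus of stability in each finite dimension, but no modulus valid in all dimensions. Approximate isometries between unit spheres were considered by R. Liu and L. Zhang \cite{LiuZhang}.\smallskip

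In this paper we obtain the stable form of the solution to Tingley's problem, with the best possible order. We prove that there is an absolute constant $C$ such that, for arbitrary Banach spaces $X,Y$ and every $\eps$-surjective $\eps$-isometry $f:S(X)\to S(Y)$, the radial extension $F(a)=\|a\|f(a/\|a\|)$ satisfies
$$\|F(a+b)-F(a)-F(b)\|\le C\eps\,(\|a\|+\|b\|)\qquad(a,b\in X)$$
(see Theorem \ref{t general}). The case $\eps=0$ is the theorem of \cite{OAI}, which we use in the proof. By itself that theorem yields, through ultraproducts, only an error tending to zero with $\eps$, at no specified rate. For $\dim H=n\geq 2$ we then show that every $\eps$-isometry $f:S(C_1(H))\to S(C_1(H))$, surjective or not, satisfies
$$\|f(x)-T(x)\|_1\le C\eps\log n\qquad(x\in S(C_1(H)))$$
for a surjective complex linear or conjugate linear isometry $T$ (see Theorem \ref{t trace}). The factor $\log n$ cannot be improved, and in infinite dimension no approximation by linear mappings is possible in general (see Proposition \ref{p sharp}). Thus the stability of the main theorem of \cite{FGPV} is determined in every dimension, up to absolute constants. Our argument does not provide a numerical value for $C$.\smallskip

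The paper has four further sections. Section \ref{sec:2} contains some geometric tools. In section \ref{sec:3} we formulate a linearized version of Tingley's problem and solve it in every Banach space (see Theorem \ref{t infinitesimal}). The last part of that proof shares its plan with \cite{OAI}: a maximal defect, an invariant convex set of directions, a fixed point and inequalities for chords. The return map of \cite{OAI} is not available here, since its contraction constant tends to one with the defect, and we work with a flow instead. In section \ref{sec:4} we show that a failure of the linear estimate would contradict the linearized theorem. Section \ref{sec:5} is devoted to trace class operators.

\section{Supporting functionals, chords and homogeneous mappings}\label{sec:2}

Until section \ref{sec:5}, Banach spaces are real and nonzero, and $\mathcal B_X$ is the closed unit ball of $X$. For $w\ne0$ we write $J(w)=\{\varphi\in S(X^*):\varphi(w)=\|w\|\}$. The right derivative of the norm at $w$ in the direction $e$ is $\max_{\varphi\in J(w)}\varphi(e)$. We shall often use that
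\begin{equation}\label{eq near support}
\varphi\in J(w')\ \Longrightarrow\ \varphi(w)\ge\|w\|-2\|w-w'\|.
\end{equation}

For $\|q\|<1$ and $w\ne0$, let $\ex(q,w)$ be the unique $\alpha>0$ with $\|q+\alpha w\|=1$. On the set where $\|q\|\le1-\delta$ and $\|w\|\ge\delta$, this function is Lipschitz, with a constant depending only on $\delta$. Indeed, there $\ex(q,w)\le2/\delta$, and the convex function $\alpha\mapsto\|q+\alpha w\|$ has slope at least $\delta^2/2$ beyond $\ex(q,w)$.

We call $[x,v]$, with $x,v\in S(X)$, a \emph{$\delta$-chord} if its midpoint has norm at most $1-\delta$. In this case, for $x'\in S(X)$ close to $x$ and $w'$ close to $x-v$, there is a unique $\ell>0$ with $x'-\ell w'\in S(X)$, namely $\ell=\frac12+\ex(x'-w'/2,-w')$. It is a Lipschitz function of $(x',w')$ and equals $1$ at $(x,x-v)$. The size of the neighborhood and the Lipschitz constant depend only on $\delta$.

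\begin{lemma}\label{l norming} Given $x\in S(X)$ and $r\in X$, there exists $z\in X$ with $\|z\|\le0.95$ such that $|\varphi(r)|\ge\|r\|/20$ whenever $\varphi\in J(w)$ and $\|w-(x-z)\|\le0.01$.
\end{lemma}

\begin{proof} We may assume $\|r\|=1$. If $\|x+r/2\|\ge1.05$, take $z=-r/2$. By \eqref{eq near support}, $\varphi(x+r/2)\ge1.03$, so $\varphi(r)\ge0.06$. Otherwise take $z=0.9(x+r/2)$. Then $x-z=0.1x-0.45r$ has norm at least $0.35$, and \eqref{eq near support} gives $-0.45\varphi(r)\ge0.23$.
\end{proof}

We use Ekeland's principle in the following form (see \cite{Phelps}). If $G$ is continuous and $|G|\le B$ on a complete metric space, then within distance $\rho$ of any given point there is a point $w$ with $G(w')\le G(w)+(2B/\rho)\,d(w,w')$ for all $w'$. We apply it to $G_h(w)=\|w+h\|-\|w\|$, which is bounded by $\|h\|$. Suppose that $w$ and $w+h$ are nonzero and
\begin{equation}\label{eq ekeland}
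G_h(w')\le G_h(w)+\kappa\|w'-w\|\qquad(w'\in X).
\end{equation}
For $\varphi'\in J(w+h)$, the convex function $w'\mapsto\|w'\|+\kappa\|w'-w\|-\varphi'(w')$ is then minimal at $w$. By the sum rule for subdifferentials,
\begin{equation}\label{eq close supports}
\hbox{there exist $\varphi\in J(w)$ and $\varphi'\in J(w+h)$ with $\|\varphi-\varphi'\|\le\kappa$.}
\end{equation}

\begin{lemma}\label{l good chord} Let $x\in S(X)$, $\rho>0$, $\|z\|\le1-2\rho$ and $h\in X$. There is a $\rho/2$-chord $[x,v]$, containing a point $z'$ with $\|z'-z\|\le\rho$, such that $w=x-v$ satisfies \eqref{eq ekeland} with $\kappa=C_\rho\|h\|$. Here $C_\rho$ depends only on $\rho$.
\end{lemma}

\begin{proof} Let $B=(x-z)+\rho\mathcal B_X$. The function $\ell(e)=1+\ex(x-e,-e)$ is Lipschitz on $B$, and $x-\ell(e)e\in S(X)$. Ekeland's principle for $e\mapsto G_h(\ell(e)e)$ provides $e_0$ within $\rho/2$ of $x-z$ with
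$$G_h(\ell(e)e)\le G_h(\ell(e_0)e_0)+(4\|h\|/\rho)\|e-e_0\|\qquad(e\in B).$$
Since $G_h(\alpha e)=\alpha G_{h/\alpha}(e)$, we have $|G_h(\alpha e)-G_h(\beta e)|\le2\|h\||\alpha-\beta|$ for $\alpha,\beta\ge1$. Hence $w=\ell(e_0)e_0$ satisfies \eqref{eq ekeland} for $w'\in\ell(e_0)B$. For the other $w'$ we have $\|w'-w\|\ge\rho/2$, and it suffices to use $|G_h|\le\|h\|$. Put $v=x-w$ and $z'=x-e_0$. As $\|z'\|\le1-\rho$, convexity bounds the norm of the midpoint by $1-\rho/2$.
\end{proof}

For a positively homogeneous mapping $\xi:X\to Y$ we set
$$Q(a,b)=Q_\xi(a,b)=\xi(a+b)-\xi(a)-\xi(b),$$
and denote by $K(\xi)$ the least $K$ with $\|Q(a,b)\|\le K(\|a\|+\|b\|)$ for all $a,b$. The mapping $Q$ is symmetric, it does not change when a linear mapping is added to $\xi$, and
\begin{equation}\label{eq cocycle}
Q(a+h,b)-Q(a,b)=Q(a+b,h)-Q(a,h).
\end{equation}
Since $\|\xi(z)+\xi(-z)\|\le2K(\xi)\|z\|$, induction shows that, for real $\alpha_i$,
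\begin{equation}\label{eq quasilinear}
\Big\|\xi\Big(\sum_{i=1}^m\alpha_iz_i\Big)-\sum_{i=1}^m\alpha_i\xi(z_i)\Big\|\le(m+1)K(\xi)\sum_{i=1}^m|\alpha_i|\|z_i\|.
\end{equation}
If $x\in S(X)$, $\|h\|\le1/2$ and $x_1=(x+h)/\|x+h\|$, then $\|x_1-x\|\le2\|h\|$. Applying \eqref{eq quasilinear} to $h=(x_1-x)+(\|x+h\|-1)x_1$ we get
\begin{equation}\label{eq radial}
\|Q(x,h)-Q(x,x_1-x)\|\le9K(\xi)\|h\|.
\end{equation}

All ultraproducts are taken along a free ultrafilter $\mathcal U$ on $\mathbb N$.

\begin{lemma}\label{l ultraproduct} Let $\xi_n:X_n\to Y_n$ be positively homogeneous with $K(\xi_n)\le1$. Suppose that $\lim_{\mathcal U}\|Q_{\xi_n}(a_n,h_n)\|=0$ for all bounded sequences with $\lim_{\mathcal U}\|h_n\|=0$. Then there is a positively homogeneous $\xi:(X_n)_{\mathcal U}\to(Y_n)_{\mathcal U}$ such that $Q_\xi$ is continuous and
$$Q_\xi((a_n),(b_n))=(Q_{\xi_n}(a_n,b_n)).$$
\end{lemma}

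\begin{proof} By \eqref{eq cocycle}, the right hand side does not depend on the representatives. Choose a Hamel basis $(e^i)$ of $(X_n)_{\mathcal U}$ and representatives $(e^i_n)$. Define $\xi(\sum\alpha_ie^i)$ as the class of the sequence $\xi_n(\sum\alpha_ie_n^i)-\sum\alpha_i\xi_n(e_n^i)$, which is bounded by \eqref{eq quasilinear}. This gives the formula.

If $Q_\xi$ were not continuous, by \eqref{eq cocycle} and homogeneity we could find $\gamma>0$ and $a^m,h^m$ with $\|a^m\|<1$, $\|h^m\|<1/m$ and $\|Q_\xi(a^m,h^m)\|>\gamma$. Take decreasing sets $U_m\in\mathcal U$, with empty intersection, on which the representatives of $a^m,h^m$ satisfy the same inequalities. Using these representatives on $U_m\setminus U_{m+1}$ we contradict the hypothesis.
\end{proof}

\section{Infinitesimal isometries of the unit sphere}\label{sec:3}

We say that a positively homogeneous mapping $\xi:X\to X$ is an \emph{infinitesimal isometry} if $K(\xi)\le1$, $Q=Q_\xi$ is continuous, and
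\begin{equation}\label{eq birkhoff}
\|x-v+\tau Q(x-v,v)\|\ge\|x-v\|\qquad(x,v\in S(X),\ \tau\in\mathbb R).
\end{equation}
For $x\ne v$, condition \eqref{eq birkhoff} means that some $\varphi\in J(x-v)$ vanishes at $Q(x-v,v)$. Throughout this section $\xi$ is an infinitesimal isometry, and our goal is to prove that it is linear. We first replace ``some'' by ``every''.

\begin{lemma}\label{l all supports} If $\|x\|=\|v\|$, $x\ne v$ and $\varphi\in J(x-v)$, then
$$\varphi(\xi(x)-\xi(v))=\varphi(\xi(x-v)).$$
\end{lemma}

\begin{proof} We may assume $x,v\in S(X)$. Put $w=x-v$ and $q=Q(w,v)$. Call $e\in X$ \emph{admissible} if there are pairs $(x_\delta,v_\delta)\to(x,v)$, as $\delta\downarrow0$, with $\|x_\delta\|=\|v_\delta\|$ and $x_\delta-v_\delta$ a positive multiple of $w+\delta e+o(\delta)$. For such $e$, choose $\varphi_\delta\in J(x_\delta-v_\delta)$ vanishing at $Q(x_\delta-v_\delta,v_\delta)$. For each $\psi\in J(w)$ we have
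$$\|w\|+\delta\varphi_\delta(e)\ge\|w+\delta e\|-o(\delta)\ge\|w\|+\delta\psi(e)-o(\delta).$$
So a weak$^*$ cluster point of $(\varphi_\delta)$ belongs to $J(w)$, maximizes the value at $e$ over $J(w)$, and vanishes at $q$. It is therefore enough to find $e$ such that $\pm e$ are admissible and $\varphi(e)=\varphi(q)$ for all $\varphi\in J(w)$.

If $\|x+v\|<2$, chords through the midpoint show that every vector is admissible, and we take $e=q$.

Otherwise the line through $x$ and $v$ meets $\mathcal B_X$ in a segment $[x_+,v_+]\subset S(X)$, where $w=\kappa(x_+-v_+)$ with $\kappa>0$. This segment is a limit of parallel chords which meet the open ball, so the lemma holds for $x_+,v_+$. Consequently
$$e=\xi(x)-\xi(v)-\kappa(\xi(x_+)-\xi(v_+))$$
satisfies $\varphi(e)=\varphi(q)$ for all $\varphi\in J(w)$. By continuity we may assume that $x,v$ lie in the open segment $I=(x_+,v_+)$. Let $\psi\in J(x)$, so that $\psi=1$ on $I$. For $a,b\in I$, the first case applies to the pair $a,-b$ and gives $\psi\xi(a)-\psi\xi(-b)=2\psi\xi(\frac{a+b}2)$. Taking $a=b$ we see that $\psi\xi(-b)=-\psi\xi(b)$. Thus the continuous function $\psi\xi$ is affine on $[x_+,v_+]$, and $\psi(e)=0$. It follows that $\|x\pm\delta e\|=1+o(\delta)$. The pairs $(x\pm\delta e,\|x\pm\delta e\|v)$ now show that $\pm e$ are admissible.
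\end{proof}

\begin{proposition}\label{p lipschitz} There is an absolute constant $L$ such that $\|Q(a,h)\|\le L\|h\|$ for all $a,h\in X$.
\end{proposition}

\begin{proof} All constants in this proof are absolute. By homogeneity, \eqref{eq radial} and $K(\xi)\le1$, it suffices to estimate $r=Q(x_0,h)$ when $x_0$ and $x_1=x_0+h$ belong to $S(X)$ and $\eta=\|h\|>0$ is small. Lemmas \ref{l norming} and \ref{l good chord} (with $\rho=0.01$) and \eqref{eq close supports} provide a $0.005$-chord $[x_0,v_0]$ with the following property. For $w=x_0-v_0$ and $w'=x_1-v_0$, there are $\varphi\in J(w)$ and $\varphi'\in J(w')$ with
$$\|\varphi-\varphi'\|=O(\eta),\qquad|\varphi(r)|\ge\|r\|/20.$$

We move along chords parallel to $w$ and to $w'$ alternately, obtaining points
$$v_j=x_j-\ell_jw\in S(X),\qquad x_{j+1}=v_j+\ell_j'w'\in S(X),$$
where $\ell_0=\ell_0'=1$. As long as $x_j$ stays in a fixed small neighborhood of $x_0$, we have $\ell_j,\ell'_j\in[1/2,2]$ and $\ell'_j-\ell_j=O(\eta)$, and hence $\|x_{j+1}-x_j\|=O(\eta)$. The construction can thus be continued for $N\ge c/\eta$ steps, with $c>0$.

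All these points lie in $E=\operatorname{span}\{x_0,w,h\}$. Subtract from $\xi|_E$ the linear mapping which agrees with it on an Auerbach basis of $E$. By \eqref{eq quasilinear}, we then have $\|\xi(e)\|=O(\|e\|)$ on $E$. Put $\tau=\varphi(\xi(w')-\xi(w))$. Lemma \ref{l all supports} gives
$$\varphi(\xi(x_j)-\xi(v_j))=\ell_j\varphi\xi(w),\qquad\varphi'(\xi(x_{j+1})-\xi(v_j))=\ell_j'\varphi'\xi(w'),$$
and therefore
$$\varphi(\xi(x_{j+1})-\xi(x_j))=\ell_j'\tau+O(\eta).$$
Summing over $j<N$ we get $\tau=O(1/N)+O(\eta)=O(\eta)$. The case $j=0$, together with $\xi(h)=O(\eta)$, yields $\varphi(r)=O(\eta)$.
\end{proof}

By \eqref{eq cocycle}, $Q$ is $2L$-Lipschitz in each variable. It follows that $\xi$ is Lipschitz on each finite dimensional subspace. Moreover, Lemma \ref{l ultraproduct} applies to the constant sequence $\xi_n=\xi$, and produces an infinitesimal isometry of the ultrapower of $X$ whose mapping $Q$ is computed coordinatewise. This is what we mean below by \emph{passing to an ultrapower}.\smallskip

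Fix $p$ with $\|p\|<1$. To each $z\ne0$ we attach the chord through $p$ in the direction $z$, with the notation
\begin{equation}\label{eq chord}
\begin{gathered}
\alpha=\ex(p,z),\quad\beta=\ex(p,-z),\quad x=p+\alpha z,\quad v=p-\beta z,\\
\lambda=\frac{\alpha}{\alpha+\beta},\quad\mu=1-\lambda.
\end{gathered}
\end{equation}
Then $p=\mu x+\lambda v$. We define
$$V(z)=\mu\xi(x)+\lambda\xi(v)-\xi(p)=-Q(\mu x,\lambda v).$$
The mapping $V$ is bounded and constant on rays, and it is Lipschitz on $\{\|z\|\ge1\}$, say with constant $L_V$. By Lemma \ref{l all supports},
\begin{equation}\label{eq V defect}
\psi(V(z))=\psi(Q(x-p,p))\qquad(\psi\in J(z)).
\end{equation}

\begin{lemma}\label{l stationary} Let $z\ne0$ and $k\in X$, and let $\psi\in J(z)$ maximize the value at $k$ over $J(z)$. Then $\psi(V(z+\eta k)-V(z))=o(\eta)$ as $\eta\downarrow0$.
\end{lemma}

\begin{proof} For $(q,z')$ near $(p,z)$, let $x',v'$ be the endpoints of the chord through $q$ in the direction $z'$, with $x'-v'=\ell z'$ and $\ell>0$. Put
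$$P(q,z')=\frac{Q(x'-v',v')}{\ell}=\frac{\xi(x')-\xi(v')}{\ell}-\xi(z').$$
Near $(p,z)$ this mapping is Lipschitz, say with constant $L_1$, and by Lemma \ref{l all supports} it is annihilated by $J(z')$. Let $R(z')=P(q,z')-P(p,z')$, and take $|\tau|\le1$ and $\chi\in J(z'+\tau R(z'))$. Then
\begin{equation}\label{eq tangency}
\begin{aligned}
\psi(z')+\tau\psi(R(z'))-\|z'\|&\le\tau\chi(R(z'))=\tau\chi\big(R(z')-R(z'+\tau R(z'))\big)\\
&\le2L_1\tau^2\|R(z')\|.
\end{aligned}
\end{equation}

Use a subscript $\sigma$ for the data \eqref{eq chord} attached to $z+\sigma k$, and write $\lambda=\lambda_0$, $\mu=\mu_0$. For $\sigma_1,\sigma_2\in[0,\eta]$ we have
$$x_{\sigma_1}-v_{\sigma_2}=(\alpha_{\sigma_1}+\beta_{\sigma_2})(z+\sigma k),\quad\hbox{where }\sigma=\lambda\sigma_1+\mu\sigma_2+O(\eta^2)\in[0,\eta].$$
This chord contains $q=\mu x_{\sigma_1}+\lambda v_{\sigma_2}=p+O(\eta)$. For this $q$ and $z'=z+\sigma k$ we have $\|R(z')\|=O(\eta)$, and the choice of $\psi$ gives $\|z'\|-\psi(z')=o(\eta)$. Since $\tau$ in \eqref{eq tangency} can be any fixed small number of either sign, $\psi(R(z'))=o(\eta)$, uniformly in $\sigma_1,\sigma_2$.

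Subtracting a linear mapping we may assume $\xi(z)=0$, and then $\psi\xi(x_0)=\psi\xi(v_0)$. The functions $A(\sigma)=\psi(\xi(x_\sigma)-\xi(x_0))$ and $B(\sigma)=\psi(\xi(v_\sigma)-\xi(v_0))$ are Lipschitz near zero, and the estimate just obtained reads
$$A(\sigma_1)-B(\sigma_2)=(A-B)(\lambda\sigma_1+\mu\sigma_2)+o(\eta).$$
Let $(\widehat A,\widehat B)$ be any uniform limit on $[0,1]$ of $(A(\eta\,\cdot)/\eta,B(\eta\,\cdot)/\eta)$ along a sequence $\eta\to0$. These Lipschitz functions satisfy the same equation without error term. Differentiating it, we find $\mu\widehat A'(\sigma_1)+\lambda\widehat B'(\sigma_2)=0$ almost everywhere, and hence $\mu\widehat A(1)+\lambda\widehat B(1)=0$. By the Arzel\`a--Ascoli theorem, $\mu A(\eta)+\lambda B(\eta)=o(\eta)$. Finally, $\psi(V(z+\eta k)-V(z))=\mu_\eta A(\eta)+\lambda_\eta B(\eta)$.
\end{proof}

The next result turns this local information into a global inequality.

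\begin{proposition}\label{p global} Let $u_0\in S(X)$ and $\varphi\in J(u_0)$. For every $z$ with $\varphi(z)=1$,
$$|\varphi(V(z)-V(u_0))|\le(2L_V+1)(\|z\|-1).$$
\end{proposition}

\begin{proof} Fix a sign and consider, on the hyperplane $\{\varphi=1\}$, the function
$$\Psi(z)=(2L_V+1)(\|z\|-1)\pm\varphi(V(z)-V(u_0)).$$
Suppose $\inf\Psi<0$. Minimizing sequences are bounded, so after passing to an ultrapower the infimum is attained at some $z$. Let $Z=\ker\varphi$. Choose $\psi_*\in J(z)$ for which $\rho=\|\psi_*|_Z\|$ is minimal, and suppose first that $\rho>0$.

Let $g(k)=\max_{\psi\in J(z)}\psi(k)$ for $k\in Z$. By separation, $\inf_{\mathcal B_Z}g=-\rho$. Given $\gamma>0$, take $k_0\in\mathcal B_Z$ with $g(k_0)\le-\rho+\gamma^2$. Then $\psi_*|_Z$ is a $\gamma^2$-subgradient of $g$ at $k_0$. The Br{\o}ndsted--Rockafellar theorem (see \cite{Phelps}) gives $k\in Z$ with $\|k-k_0\|\le\gamma$ and a subgradient of $g$ at $k$ within $\gamma$ of $\psi_*|_Z$. By the Hahn--Banach theorem the latter extends to some $\psi\in J(z)$ with $\psi(k)=g(k)$.

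Write $\psi=c\varphi+\widetilde\psi$, where $\|\widetilde\psi\|=\|\psi|_Z\|\le\rho+\gamma$, and note that $1-|c|\le\|\widetilde\psi\|$. The vector $\Delta=V(z+\eta k)-V(z)$ has norm at most $L_V\eta\|k\|$. So Lemma \ref{l stationary} implies
$$|\varphi(\Delta)|\le|\psi(\Delta)|+2\|\widetilde\psi\|\|\Delta\|\le2L_V(\rho+\gamma)(1+\gamma)\eta+o(\eta).$$
The upper right derivative of $\Psi$ at $z$ in the direction $k$ is therefore at most
$$(2L_V+1)(-\rho+\gamma^2+\gamma)+2L_V(\rho+\gamma)(1+\gamma).$$
This is negative for small $\gamma$, contrary to the minimality of $z$.

Hence $\rho=0$, that is, $\varphi\in J(z)$ and $\|z\|=1$. The norm is then constant on $[u_0,z]$. By Lemma \ref{l stationary}, the Lipschitz function $\varphi V$ has zero right derivative along this segment. Thus $\Psi(z)=0$, a contradiction.
\end{proof}

We now introduce the maximal defect
$$M=\sup\Big\{\frac{|\varphi(Q(a-b,b))|}{\max\{\|a\|,\|b\|\}}:a\ne b,\ \varphi\in J(a-b)\Big\}\le3.$$
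Lemma \ref{l all supports}, applied to $w$ and $-w$, shows that $J(w)$ annihilates $\xi(w)+\xi(-w)$. So the quotient above is unchanged when $(a,b,\varphi)$ is replaced by $(b,a,-\varphi)$, and we may restrict the supremum to $\|b\|\le\|a\|=1$.

The number $M$ does not change on passing to an ultrapower. Indeed, let $a,b\in\mathcal B_X$, $w=a-b$ and $q=Q(w,b)$. Testing with $\chi\in J(w+\tau q)$, and comparing $q$ with $Q(w+\tau q,b)$, we obtain
$$\|w+\tau q\|\le\|w\|+M|\tau|+(M+2L)\|q\|\tau^2.$$
This inequality persists in the ultrapower, and it bounds the defect there by $M$.

\begin{lemma}\label{l three cases} Suppose $M>0$. Let $p=ty$, with $y\in S(X)$ and $0<t<1$, and put $s=1-t$. Let $u\in S(X)$ and $\varphi\in J(u)$ satisfy $\varphi(V(u))=M$ and $\varphi(y)\ge0$. With the data \eqref{eq chord} attached to $u$, set
$$r_1=s/\beta,\qquad r_2=-t/\beta,\qquad r_3=t/\alpha,$$
and consider the following closed sets, which cover $[0,1]$:
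$$\Lambda_1=[0,t],\qquad\Lambda_2=[t,1]\cap[s,1],\qquad\Lambda_3=[t,1]\cap[0,s].$$
If $\lambda\in\Lambda_i$, then $u+r_iy\ne0$ and $\chi(V(u)-Mu)<0$ for every $\chi\in J(u+r_iy)$.
\end{lemma}

\begin{proof} Write $V=V(u)$. The vectors $u+r_iy$ are positive multiples of $y-v$, $-v$ and $x$, respectively. The definition of $M$, applied to the pairs $(p,\lambda v)$ and $(p,\mu x)$, gives
\begin{equation}\label{eq endpoint bounds}
|\chi(V)|\le M\max\{\lambda,t\}\quad(\chi\in J(x)),\qquad|\chi(V)|\le M\max\{\mu,t\}\quad(\chi\in J(-v)).
\end{equation}
In particular $\varphi\notin J(x)$, so $\alpha\le\varphi(x)<1$.

\emph{Case $\lambda\in\Lambda_1$.} Here $0\le t-\lambda<\mu$. The identity $\lambda(y-v)=\mu x-(t-\lambda)y$ shows that $d=\|y-v\|\ge s/\lambda$. We also have $t(y-v)=\mu x-(t-\lambda)v$ and
$$Q(t(y-v),(t-\lambda)v)=V+tQ(y-v,v).$$
By Lemma \ref{l all supports} and the definition of $M$, $|\chi(V)|\le\mu M$ for all $\chi\in J(y-v)$. Hence $\varphi\notin J(y-v)$, and $d>\varphi(y-v)=\beta+s\varphi(y)\ge\beta$. Therefore $d=\lambda d+\mu d>s+\mu\beta$. For $\chi\in J(y-v)$ we get $\beta\chi(u)=d-s\chi(y)>\mu\beta$, that is, $\chi(u)>\mu$.

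\emph{Case $\lambda\in\Lambda_2$.} Here $\mu\le t\le\lambda$. Since $\varphi(x)<1$,
$$t\beta\le t\varphi(y-v)=\varphi(\mu x+(\lambda-t)v)<\mu+\lambda-t=s.$$
For $\chi\in J(-v)$ we get $\chi(u)=(1+t\chi(y))/\beta\ge s/\beta>t=\max\{\mu,t\}$, and \eqref{eq endpoint bounds} applies.

\emph{Case $\lambda\in\Lambda_3$.} For $\chi\in J(x)$ we have $\chi(u)=(1-t\chi(y))/\alpha>s\ge\lambda=\max\{\lambda,t\}$, and \eqref{eq endpoint bounds} applies again.
\end{proof}

We can now solve the linearized problem.

\begin{theorem}\label{t infinitesimal} Every infinitesimal isometry of a Banach space is linear.
\end{theorem}

\begin{proof} We first prove that $M=0$. Suppose $M>0$. After passing to an ultrapower, there are $x_0\in S(X)$, $p\in\mathcal B_X$ and $\varphi\in J(x_0-p)$ with $|\varphi(Q(x_0-p,p))|=M$. Clearly $p\ne0$, and $\|p\|<1$ by Lemma \ref{l all supports}. Write $p=ty$ with $y\in S(X)$, and put $s=1-t$ and $u_0=(x_0-p)/\|x_0-p\|$. By \eqref{eq V defect}, changing the sign of $\xi$ if necessary, we have $\varphi(V(u_0))=M$. Since $V(-u_0)=V(u_0)$, we may also replace $(\xi,u_0,\varphi)$ by $(-\xi,-u_0,-\varphi)$, and so assume $\varphi(y)\ge0$.

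By Proposition \ref{p global}, $\varphi V=M$ on the closed convex set
$$\Gamma=\{u\in X:\|u\|=\varphi(u)=1\}.$$
The locally Lipschitz vector field $W(z)=V(z)-\varphi(V(z))z$ is tangent to the hyperplane $\{\varphi=1\}$. For $z$ in this hyperplane and $\psi\in J(z)$, Proposition \ref{p global} and \eqref{eq V defect} give
$$\psi(W(z))\le M-\varphi(V(z))\|z\|\le(2L_V+1)\|z\|(\|z\|-1).$$
By Gronwall's inequality, a solution of $z'=W(z)$ which starts in $\Gamma$ remains in $\Gamma$. As $W$ is bounded and Lipschitz on $\Gamma$, there is a constant $C_0$ such that
\begin{equation}\label{eq invariance}
\operatorname{dist}(u+\tau W(u),\Gamma)\le C_0\tau^2\qquad(u\in\Gamma,\ \tau\ge0).
\end{equation}

Fix $m\in\mathbb N$. Choose a continuous partition of unity $\theta_1^m,\theta_2^m,\theta_3^m$ on $[0,1]$ such that $\theta_i^m$ vanishes outside the $1/m$-neighborhood of $\Lambda_i$. For $(\alpha,\beta)\in[s,2]^2$ consider the convex $1$-Lipschitz function
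$$\Phi_{\alpha,\beta}(z)=\sum_{i=1}^3\theta_i^m\Big(\frac{\alpha}{\alpha+\beta}\Big)\|z+r_i(\alpha,\beta)y\|,$$
with $r_i$ given by the formulas in Lemma \ref{l three cases}. It depends continuously on $(\alpha,\beta)$, uniformly on $\Gamma$. So a point of $\Gamma$ which minimizes it up to $1/(2m)$ minimizes it up to $1/m$ for nearby parameters. By convexity, a partition of unity on the square produces a continuous mapping $g:[s,2]^2\to\Gamma$ with
$$\Phi_{\alpha,\beta}(g(\alpha,\beta))\le\inf_\Gamma\Phi_{\alpha,\beta}+1/m.$$
Brouwer's theorem, applied to $(\alpha,\beta)\mapsto(\ex(p,g(\alpha,\beta)),\ex(p,-g(\alpha,\beta)))$, gives a point $u_m\in\Gamma$ which minimizes $\Phi_{\alpha,\beta}$ on $\Gamma$ up to $1/m$, where $\alpha,\beta$ are now the data \eqref{eq chord} attached to $u_m$ itself. By \eqref{eq invariance},
$$\Phi_{\alpha,\beta}(u_m+\tau W(u_m))\ge\Phi_{\alpha,\beta}(u_m)-1/m-C_0\tau^2\qquad(\tau\ge0).$$

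Pass once more to an ultrapower and let $u=(u_m)$. This point satisfies the hypotheses of Lemma \ref{l three cases}. We obtain weights $\theta_i\ge0$ with sum one, positive only if $\lambda\in\Lambda_i$, such that
$$\sum_i\theta_i\big(\|u+r_iy+\tau(V(u)-Mu)\|-\|u+r_iy\|\big)\ge-C_0\tau^2\qquad(\tau\ge0).$$
By that lemma, the right derivative of the left hand side at $\tau=0$ is negative. This contradiction shows that $M=0$.

Thus $J(w)$ annihilates $Q(w,c)$ for all $w\ne0$ and $c\in X$. Suppose $q=Q(a,b)\ne0$, and let $R$ be large. By Ekeland's principle and \eqref{eq close supports}, there are $w$ with $\|w-R^2q\|\le R$, $\varphi\in J(w)$ and $\varphi'\in J(w+b)$ with $\|\varphi-\varphi'\|\le2\|b\|/R$. From \eqref{eq near support} and the identity $q+Q(a+b,w)=Q(b,w)+Q(a,b+w)$ we deduce that
$$\|q\|-2/R\le\varphi(q)=(\varphi-\varphi')(Q(a,b+w))\le2L\|a\|\|b\|/R.$$
This is impossible for large $R$. So $\xi$ is additive and positively homogeneous, hence linear.
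\end{proof}

\section{Approximate isometries between the unit spheres of two arbitrary Banach spaces}\label{sec:4}

We shall use the following result once.

\begin{theorem}\label{t exact}{\rm(\cite{OAI})} The radial extension of a surjective isometry between the unit spheres of two nonzero real Banach spaces is a surjective real linear isometry.\hfill$\Box$
\end{theorem}

Our main result is its stable form.

\begin{theorem}\label{t general} There is an absolute constant $C$ with the following property. Let $X,Y$ be Banach spaces, let $\eps\ge0$, and let $f:S(X)\to S(Y)$ be an $\eps$-surjective $\eps$-isometry. Then the positively homogeneous extension $F:X\to Y$ of $f$ satisfies
$$\|F(a+b)-F(a)-F(b)\|\le C\eps(\|a\|+\|b\|)\qquad(a,b\in X).$$
In particular, $F:\mathcal B_X\to\mathcal B_Y$ is an $\eps$-surjective $3C\eps$-isometry.
\end{theorem}

\begin{proof} The last assertion follows from the first, since $F$ preserves norms and so $\big|\|F(a)-F(b)\|-\|a-b\|\big|\le\|Q_F(a-b,b)\|$.

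If the first assertion fails, there are $\eps_n$-surjective $\eps_n$-isometries $f_n:S(X_n)\to S(Y_n)$ whose extensions satisfy $K_n:=K(F_n)>n\eps_n$. As $K_n\le2$, we have $\eps_n\to0$. Let $X=(X_n)_{\mathcal U}$ and $Y=(Y_n)_{\mathcal U}$. The inequality
$$\|F_n(a)-F_n(b)\|\le3\|a-b\|+\eps_n\|a\|$$
shows that $(F_n)$ induces a mapping $T:X\to Y$. This is the radial extension of a surjective isometry between the spheres, so by Theorem \ref{t exact} it is a surjective linear isometry. In particular $\lim_{\mathcal U}K_n=0$.

Put $\xi_n=F_n/K_n$. We omit the index $n$ when possible, and all limits are along $\mathcal U$. Note that $\eps=o(K)$.\smallskip

\emph{Step 1: the mappings $\xi_n$ satisfy the hypothesis of Lemma \ref{l ultraproduct}.} Fix $x\in S(X)$. For sequences $x^i=(x^i_n)$ and $x^j=(x^j_n)$ of unit vectors which both represent $x$, let $r_{ij}\in Y$ be the class of
$$\big(F(x^j)-F(x^i)-F(x^j-x^i)\big)/K.$$
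Let $\mathcal R\subset\mathcal B_Y$ be the set of all these vectors. By homogeneity and \eqref{eq radial}, it suffices to show that $\mathcal R=\{0\}$. From \eqref{eq quasilinear} we have $r_{02}=r_{01}+r_{12}$ and $r_{10}=-r_{01}$. Define
$$m=\sup\{\varphi(r):r\in\mathcal R,\ z\in Y,\ \|z\|<1,\ \varphi\in J(Tx-z)\}.$$
Since $\mathcal R$ is symmetric, Lemma \ref{l norming} reduces our task to proving that $m\le0$.

Given $\gamma>0$, choose $r_{01}$, $z$ and $\varphi$ as above with $\varphi(r_{01})>m-\gamma$. Replace $z$ by $z-\delta r_{01}$, with $\delta>0$ small, and take $0<\rho\le\gamma\delta/2$ with $\|z\|<1-2\rho$. By \eqref{eq near support},
\begin{equation}\label{eq almost m}
\psi(r_{01})>m-2\gamma\quad\hbox{whenever }\psi\in J(Tx-z')\hbox{ and }\|z'-z\|\le\rho.
\end{equation}
Apply Lemma \ref{l good chord} in $Y_n$ to the point $F(x^0)$, a representative of $z$, and the increment $k=F(x^1)-F(x^0)$, which tends to zero. The other endpoint of the resulting chord is within $\eps$ of $F(v^0)$ for some $v^0\in S(X_n)$. So $y_0=F(x^0)-F(v^0)$ satisfies
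\begin{equation}\label{eq ekeland n}
G_k(y')\le G_k(y_0)+C_\rho\|k\|\|y'-y_0\|+O(\eps)\qquad(y'\in Y_n).
\end{equation}
Put $w=x^0-v^0$ and $w'=x^1-v^0$. In the ultraproduct, $Tw$ is a positive multiple of $Tx-z'$ for some $z'$ with $\|z'-z\|\le\rho$. Since $T$ is a linear isometry, $[x^0,v^0]$ is a $\rho/4$-chord for $\mathcal U$-almost all $n$. We can therefore find unit vectors
$$v^1=x^1-\ell w,\qquad x^2=v^1+\ell'w',\qquad\hbox{with }\ell\to1\hbox{ and }\ell'\to1.$$
In particular $x^2$ represents $x$. Set
$$y_1=\frac{F(x^1)-F(v^1)}{\ell},\qquad y_2=\frac{F(x^2)-F(v^1)}{\ell'}.$$
As $f$ is an $\eps$-isometry, $\|y_1\|=\|y_0\|+O(\eps)$ and $\|y_2\|=\|y_0+k\|+O(\eps)$. By \eqref{eq quasilinear}, both $y_0$ and $y_1$ equal $F(w)+O(K)$. Hence \eqref{eq ekeland n} gives
\begin{equation}\label{eq comparison}
\|y_1+k\|\le\|y_2\|+o(K).
\end{equation}
On the other hand,
$$y_2-y_1=\frac{F(x^2)-F(x^1)}{\ell'}+\Big(\frac{\ell}{\ell'}-1\Big)y_1,\qquad x^1-x^0=\frac{x^2-x^1}{\ell'}+\Big(\frac{\ell}{\ell'}-1\Big)w.$$
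Applying \eqref{eq quasilinear} to the second identity, whose terms tend to zero, we see that $(y_2-y_1-k)/K$ represents $r_{12}-r_{01}$. Take $\psi_n\in J(y_2)$. The induced functional $\psi$ belongs to $J(Tw)=J(Tx-z')$, and \eqref{eq comparison} shows that $\psi(r_{12}-r_{01})\ge0$. By \eqref{eq almost m},
$$m\ge\psi(r_{02})\ge2\psi(r_{01})>2m-4\gamma.$$
Thus $m\le0$, as required.\smallskip

\emph{Step 2.} Let $\xi:X\to Y$ be given by Lemma \ref{l ultraproduct}. Then $K(\xi)\le1$, and $Q_\xi\ne0$ because $K(\xi_n)=1$ for all $n$. Take distinct $x,v\in S(X)$, represented by unit vectors, and put $q=Q_\xi(x-v,v)$. The vectors $F(x)-F(v)$ and $F(x-v)$ have the same norm up to $o(K)$, and their difference divided by $K$ represents $q$. So supporting functionals at these two vectors induce $\psi,\varphi\in J(T(x-v))$ with $\varphi(q)\le0\le\psi(q)$. A convex combination of $\varphi$ and $\psi$ vanishes at $q$. Therefore $T^{-1}\xi$ is an infinitesimal isometry of $X$ which is not linear, contradicting Theorem \ref{t infinitesimal}.
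\end{proof}

The order $\eps$ is optimal. If $f$ moves one point $x$ of the Euclidean circle by $\eps$ and fixes the others, then $\|F(x)+F(-x)\|=\eps$.\smallskip

N.J. Kalton and M.I. Ostrovskii \cite{KalOst} studied the Gromov--Hausdorff distance $d_{GH}$ between unit balls, and its relation to quasi-linear mappings. Up to absolute factors, $d_{GH}$ is the infimum of those $\eps$ for which an $\eps$-surjective $\eps$-isometry exists. So Theorem \ref{t general} shows that the spheres control this distance.

\begin{corollary}\label{c GH} There is an absolute constant $C$ such that, for all Banach spaces $X$ and $Y$, $d_{GH}(\mathcal B_X,\mathcal B_Y)\le C\,d_{GH}(S(X),S(Y))$.\hfill$\Box$
\end{corollary}

\section{Approximate isometries between the unit spheres of two trace class spaces}\label{sec:5}

Theorem \ref{t general} applies to $C_1(H)$ for every complex Hilbert space $H$. We now ask how far $f$ is from a linear isometry. We need the logarithmic estimate for Euclidean spaces, which is known (compare \cite{Kalton,Vestfrid}). We include a proof of the form that we use.

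\begin{lemma}\label{l euclid} Let $\Phi$ be a positively homogeneous mapping of the Euclidean space $\mathbb R^N$ into itself, with $K=K(\Phi)<\infty$. There is a linear mapping $A$ such that $\|\Phi(x)-Ax\|\le CK\log(N+1)\|x\|$ for all $x$, where $C$ is absolute.
\end{lemma}

\begin{proof} We may assume $K>0$. By \eqref{eq quasilinear}, $\Phi$ is bounded on the ball, so its oscillation on small enough subsets of the sphere is at most $2K$. Replace $\Phi$ on the sphere by a step function, and then by its odd part. This changes $\Phi$ by $O(K)\|x\|$, so we may assume that $\Phi$ is Borel and odd.

Let $D=\sqrt2K\lceil\log_2(N^2+1)\rceil$. We claim that
\begin{equation}\label{eq tensor}
\sum_{i=1}^mx_i\otimes y_i=0\ \Longrightarrow\ \sum_{i=1}^m\big(\langle\Phi(x_i),y_i\rangle+D\|x_i\|\|y_i\|\big)\ge0.
\end{equation}
By Carath\'eodory's theorem for cones we may assume $m\le N^2+1$. By homogeneity we may also assume $\|x_i\|=\|y_i\|$ and $\sum\|x_i\|^2=1$. Let $g_i$ be independent standard Gaussian variables. The vectors $\mathbf x=\sum g_ix_i$ and $\mathbf y=\sum g_iy_i$ are uncorrelated, hence independent. Therefore
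$$\sum_i\langle\Phi(x_i),y_i\rangle=\mathbb E\Big\langle\sum_ig_i\Phi(x_i)-\Phi(\mathbf x),\mathbf y\Big\rangle.$$
By repeated bisection of the index set, $\Phi(\mathbf x)-\sum g_i\Phi(x_i)$ is a sum over $\lceil\log_2m\rceil$ levels of terms $Q_\Phi(\sum_{I}g_ix_i,\sum_{I'}g_ix_i)$. The terms of one level are independent and symmetric, so their sum has $L^2$ norm at most $\sqrt2K$. The Cauchy--Schwarz inequality proves \eqref{eq tensor}.

Consequently, the infimum of $\sum(\langle\Phi(x_i),y_i\rangle+D\|x_i\|\|y_i\|)$ over all representations $\sum x_i\otimes y_i$ of a tensor is a finite sublinear functional. A linear minorant gives $A$ with $\langle Ax-\Phi(x),y\rangle\le D\|x\|\|y\|$ for all $x,y$.
\end{proof}

We write $\langle x,y\rangle=\operatorname{tr}(xy^*)$. As in \cite{FGPV}, a \emph{pure atom} is a rank one operator $\eta\otimes\omega$ in $S(C_1(H))$. For pure atoms $e,e'$ put $d(e,e')=\|(1-ee^*)e'(1-e^*e)\|_1$. Squaring the formula in \cite[Lemma 3.3]{FGPV} gives
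\begin{equation}\label{eq atoms}
\|e'\pm e\|_1^2=2\pm2\re\langle e',e\rangle+2d(e,e').
\end{equation}
Also $\|e'-e\|_1^2\le2\|e'-e\|_2^2=4(1-\re\langle e',e\rangle)$, because $e'-e$ has rank at most two. By convexity,
\begin{equation}\label{eq exposed}
\|z-e\|_1^2\le4(1-\re\langle z,e\rangle)\qquad(z\in S(C_1(H))).
\end{equation}
The subspaces $\mathcal C(e)=\{x:x=xe^*e\}$ and $\mathcal R(e)=\{x:x=ee^*x\}$ are the column and the row through $e$. Their unit vectors are pure atoms.

\begin{theorem}\label{t trace} There is an absolute constant $C$ with the following property. Let $H$ be a complex Hilbert space of finite dimension $n\ge2$, let $\eps>0$, and let $f:S(C_1(H))\to S(C_1(H))$ be an $\eps$-isometry. Then there exists a surjective complex linear or conjugate linear isometry $T:C_1(H)\to C_1(H)$ such that
$$\|f(x)-T(x)\|_1\le C\eps\log n\qquad(x\in S(C_1(H))).$$
More concretely, $T(x)$ is one of $uxv$, $ux^tv$, $u\overline xv$, $ux^*v$, with $u,v$ unitary.
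\end{theorem}

\begin{proof} All implicit constants are absolute, and errors are measured in the trace norm. We may assume that $\delta=\eps\log n$ is smaller than a suitable absolute constant, since otherwise the conclusion is trivial.

Surjectivity comes from a standard topological argument (compare \cite{BhaSem}). Average the values of $f$ with a partition of unity subordinate to balls of radius $\eps$, and normalize. This gives a continuous self-map $g$ of the sphere within $4\eps$ of $f$. Since $g(x)\ne g(-x)$ for all $x$, the Borsuk--Ulam theorem shows that $g$ is onto. So $f$ is $4\eps$-surjective, and Theorem \ref{t general} gives $K(F)=O(\eps)$ for its radial extension $F$. We use this, through \eqref{eq quasilinear}, without further comment.\smallskip

\emph{Step 1: pure atoms.} Let $e$ be a pure atom. Split the singular value decomposition of $f(e)$ into two parts, $f(e)=(1-\sigma)x_1+\sigma x_2$, with $x_1,x_2$ of norm one. Choose $z$ in the sphere with $f(z)=x_2+O(\eps)$. Then
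$$1-\sigma\re\langle z,e\rangle\le\|e-\sigma z\|_1=1-\sigma+O(\eps),\qquad\|z-e\|_1=2(1-\sigma)+O(\eps).$$
By \eqref{eq exposed}, $\sigma(1-\sigma)^2=O(\eps)$. If all singular values of $f(e)$ were at most $1/2$, we could arrange that $\sigma\in[1/4,3/4]$, which is impossible. So we can take for $1-\sigma$ the largest singular value, which exceeds $1/2$, and conclude that $\sigma=O(\eps)$. Thus $f(e)=\widetilde e+O(\eps)$ for some pure atom $\widetilde e$. By \eqref{eq atoms}, for any two pure atoms,
\begin{equation}\label{eq invariants}
\re\langle\widetilde e_1,\widetilde e_2\rangle=\re\langle e_1,e_2\rangle+O(\eps),\qquad d(\widetilde e_1,\widetilde e_2)=d(e_1,e_2)+O(\eps).
\end{equation}

\emph{Step 2: rows and columns.} Fix a pure atom $e$, and write $F(x)$ as a $2\times2$ block matrix with respect to $\widetilde e$. Let $A(x)$ and $B(x)$ be its lower left and upper right blocks. For a unit vector $x\in\mathcal C(e)$ we have $d(e,x)=0$, so the lower right block is $O(\eps)$ by \eqref{eq invariants}. Since $\widetilde x$ has rank one, it follows that $\|A(x)\|_1\|B(x)\|_1=O(\eps)$.

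The column $\mathcal C(e)$ contains three vectors which are orthonormal for $\re\langle\cdot,\cdot\rangle$. By \eqref{eq invariants}, their images cannot all be close to the real plane $\mathbb C\widetilde e$. So there are an absolute $c>0$ and a unit vector $x_1\in\mathcal C(e)$ with, say, $\|A(x_1)\|_1\ge c$. For every unit vector $x\in\mathcal C(e)$ we then have $\|A(x_1+cx/2)\|_1\ge c/4$. Hence $B(x_1)$ and $B(x_1+cx/2)$ are $O(\eps)$, and so is $B(x)$.

We have shown that $f$ maps the sphere of $\mathcal C(e)$ into an $O(\eps)$-neighborhood of $\mathcal C(\widetilde e)$ or of $\mathcal R(\widetilde e)$. The same holds for $\mathcal R(e)$. The two targets are different. Indeed, $d(x,x')=1$ for some $x\in\mathcal C(e)$ and $x'\in\mathcal R(e)$, whereas $d$ vanishes on pairs from one column or one row.

As $ie\in\mathcal C(e)\cap\mathcal R(e)$, the operator $f(ie)$ is within $O(\eps)$ of $\mathbb C\widetilde e$. By \eqref{eq invariants}, $f(ie)=\pm if(e)+O(\eps)$. The sign is locally constant in $e$, hence constant, because the set of pure atoms is connected.\smallskip

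\emph{Step 3: normalization.} Identify $H$ with $\mathbb C^n$, let $\zeta$ be the first basis vector, and put $e_0=\zeta\otimes\zeta$, $\mathcal C=\mathcal C(e_0)$ and $\mathcal R=\mathcal R(e_0)$. Compose $f$ with unitary multiplications and, if needed, with transposition and conjugation. We can then assume that $\widetilde e_0=e_0$, that the sign above is $+$, and that the spheres of $\mathcal C$ and $\mathcal R$ are mapped close to $\mathcal C$ and $\mathcal R$, respectively. Now \eqref{eq invariants} gives $\langle f(e_1),f(e_2)\rangle=\langle e_1,e_2\rangle+O(\eps)$ for all pure atoms.

Apply Lemma \ref{l euclid} to $\Phi(\eta)=F(\eta\otimes\zeta)\zeta$ on $H=\mathbb R^{2n}$. We obtain a real linear mapping within $O(\delta)$ of $\Phi$ on the sphere. Its complex linear part has the same property, because $\Phi(i\eta)=i\Phi(\eta)+O(\eps)$. This part preserves norms up to a factor $1+O(\delta)$, so it is within $O(\delta)$ of a unitary $u$. Since $u\zeta=\zeta+O(\delta)$, a further change of order $\delta$ makes $u\zeta=\zeta$. Thus $f(x)=ux+O(\delta)$ on the sphere of $\mathcal C$. Similarly $f(x)=xv+O(\delta)$ on the sphere of $\mathcal R$, for a unitary $v$ fixing $\zeta$. Replacing $f$ by $u^*f(\cdot)v^*$, we may assume that $f(x)=x+O(\delta)$ on both spheres.\smallskip

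\emph{Step 4: conclusion.} For a pure atom $e$ and a unit vector $x\in\mathcal C\cup\mathcal R$ we now have $\langle\widetilde e-e,x\rangle=O(\delta)$. So the first rows and the first columns of $e$ and $\widetilde e$ agree up to $O(\delta)$ in the Euclidean norm. A rank one matrix with nonzero $(1,1)$ entry is the product of its first column and its first row, divided by that entry. Hence $f(e)=e+O(\delta)$ whenever $|\langle e,e_0\rangle|\ge1/9$. An arbitrary pure atom
$$\eta\otimes\omega=((\eta+2\zeta)-2\zeta)\otimes((\omega+2\zeta)-2\zeta)$$
is a real combination of four atoms of this kind, with coefficients at most $9$ in absolute value. So $f(e)=e+O(\delta)$ for every pure atom.

Finally, each $x$ in the sphere is a convex combination $\sum_{j=1}^ns_je_j$ of pure atoms. Repeated bisection of the sum gives
$$\Big\|f(x)-\sum_js_jf(e_j)\Big\|_1\le K(F)\lceil\log_2n\rceil=O(\delta),$$
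and hence $f(x)=x+O(\delta)$.
\end{proof}

We end by showing that the factor $\log n$ is necessary, even for bijections and even if arbitrary real linear approximants are allowed. The example is a trace class version of the twisting of Kalton and Peck \cite{KalPeck}. Related examples appear in \cite{Kalton} for Euclidean balls and in \cite{Looi} for state spaces.

\begin{proposition}\label{p sharp} Let $H$ be a complex Hilbert space of dimension $n$, where $2\le n\le\infty$, and let $0<\eps\le1$. There is a bijective $\eps$-isometry $f$ of $S(C_1(H))$ such that, for every real linear mapping $T:C_1(H)\to C_1(H)$,
$$\sup_{x\in S(C_1(H))}\|f(x)-T(x)\|_1\ge\tfrac17\min\{1,\eps\log n\}.$$
\end{proposition}

\begin{proof} Let $\tau=\eps/2$ and fix an orthonormal basis $(\zeta_j)$. For $x$ in the sphere, the numbers $D_j(x)=\langle|x^*|\zeta_j,\zeta_j\rangle\ge0$ have sum one. Let $U_x$ be the diagonal unitary with entries $D_j(x)^{i\tau}$, where $0^{i\tau}=1$, and define $f(x)=U_xx$. Since $D_j(f(x))=D_j(x)$, the mapping $f$ is bijective, with inverse $x\mapsto U_x^*x$.

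Given $x,y$ in the sphere, let $U$ be the diagonal unitary with entries $(D_j(x)+D_j(y))^{i\tau}$. By the Cauchy--Schwarz inequality and $\log^2(1+r)\le r$ for $r\geq 0$,
$$\|(U_x-U)x\|_1^2\le\big\|(U_x-U)|x^*|^{1/2}\big\|_2^2\le\tau^2\sum_{D_j(x)>0}D_j(x)\log^2\Big(1+\frac{D_j(y)}{D_j(x)}\Big)\le\tau^2.$$
The same bound holds for $y$. Since $\|Ux-Uy\|_1=\|x-y\|_1$, the mapping $f$ is an $\eps$-isometry.

Let $\Delta$ denote the supremum in the statement, and let $k\le n$ be finite. Put $e_j=\zeta_j\otimes\zeta_1$ and $x_\sigma=k^{-1/2}\sum_{j=1}^k\sigma_je_j$ for $\sigma\in\{\pm1\}^k$. Then $f(e_j)=e_j$ and $f(x_\sigma)=k^{-i\tau}x_\sigma$. The average of $\re\langle Tx_\sigma,ix_\sigma\rangle$ over $\sigma$ equals $k^{-1}\sum_j\re\langle Te_j,ie_j\rangle$, whose absolute value is at most $\Delta$. On the other hand, $\re\langle f(x_\sigma),ix_\sigma\rangle=-\sin(\tau\log k)$. Therefore $|\sin(\tau\log k)|\le2\Delta$.

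If $\tau\log n\le\pi/2$, the choice $k=n$ gives $\Delta\ge\eps\log n/(2\pi)$. Otherwise some $k\le n$ satisfies $\pi/2-\frac12\log2\le\tau\log k\le\pi/2$, and then $\Delta\ge0.4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Banakh} T. Banakh, Every 2-dimensional Banach space has the Mazur--Ulam property, \emph{Linear Algebra Appl.} \textbf{632} (2022), 268--280.

\bibitem{BhaSem} R. Bhatia, P. \v{S}emrl, Approximate isometries on Euclidean spaces, \emph{Amer. Math. Monthly} \textbf{104} (1997), 497--504.

\bibitem{FGPV} F.J. Fern\'andez-Polo, J.J. Garc\'es, A.M. Peralta, I. Villanueva, Tingley's problem for spaces of trace class operators, \emph{Linear Algebra Appl.} \textbf{529} (2017), 294--323; arXiv:1702.07182.

\bibitem{Gevirtz} J. Gevirtz, Stability of isometries on Banach spaces, \emph{Proc. Amer. Math. Soc.} \textbf{89} (1983), 633--636.

\bibitem{HuangZhu} J. Huang, Y. Zhu, Tingley's problem for Schatten $p$-classes, $0<p\ne2<\infty$, arXiv:2607.11244.

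\bibitem{HyersUlam} D.H. Hyers, S.M. Ulam, On approximate isometries, \emph{Bull. Amer. Math. Soc.} \textbf{51} (1945), 288--292.

\bibitem{Kalton} N.J. Kalton, A remark on quasi-isometries, \emph{Proc. Amer. Math. Soc.} \textbf{131} (2003), 1225--1231.

\bibitem{KalOst} N.J. Kalton, M.I. Ostrovskii, Distances between Banach spaces, \emph{Forum Math.} \textbf{11} (1999), 17--48.

\bibitem{KalPeck} N.J. Kalton, N.T. Peck, Twisted sums of sequence spaces and the three space problem, \emph{Trans. Amer. Math. Soc.} \textbf{255} (1979), 1--30.

\bibitem{LiuZhang} R. Liu, L. Zhang, On extension of isometries and approximate isometries between unit spheres, \emph{J. Math. Anal. Appl.} \textbf{352} (2009), 749--761.

\bibitem{Looi} S. Looi, Stability of isometries of quantum states, arXiv:2609.37133.

\bibitem{Mori} M. Mori, Tingley's problem through the facial structure of operator algebras, \emph{J. Math. Anal. Appl.} \textbf{466} (2018), 1281--1298.

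\bibitem{MoriOzawa} M. Mori, N. Ozawa, Mankiewicz's theorem and the Mazur--Ulam property for C$^*$-algebras, \emph{Studia Math.} \textbf{250} (2020), 265--281.

\bibitem{OmlSem} M. Omladi\v{c}, P. \v{S}emrl, On non linear perturbations of isometries, \emph{Math. Ann.} \textbf{303} (1995), 617--628.

\bibitem{OAI} OpenAI, A positive solution to Tingley's problem, preprint, September 23, 2026, available with a Lean formalization at \url{https://github.com/openai/math}.

\bibitem{Phelps} R.R. Phelps, \emph{Convex functions, monotone operators and differentiability}, 2nd ed., Lecture Notes in Math. 1364, Springer, Berlin, 1993.

\bibitem{Ting} D. Tingley, Isometries of the unit sphere, \emph{Geom. Dedicata} \textbf{22} (1987), 371--378.

\bibitem{Vestfrid} I.A. Vestfrid, $\eps$-isometries in Euclidean spaces, \emph{Nonlinear Anal.} \textbf{63} (2005), 1191--1198.

\end{thebibliography}

\end{document}
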